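\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\bpi}{\boldsymbol{\pi}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\Proj}{\mathcal{P}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Cou}{\mathcal{C}}
\newcommand{\ve}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\ip}[2]{\langle #1 , #2 \rangle}
\newcommand{\angles}[1]{\langle #1 \rangle}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A short proof of the nonrelativistic limit\\ for the Dirac-Maxwell system}
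\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We give a short proof that $H^1$ solutions of the Dirac-Maxwell system on
  $\R^{1+3}$ converge to solutions of a Schr\"odinger-Poisson system as the
  speed of light $c$ tends to infinity, under the hypotheses of Bechouche,
  Mauser and Selberg. Their local well-posedness theorem and uniform bounds are
  proved along the way, and their lower bound $\log c$ for the existence time is
  improved to a power of $c$.

  An invertible substitution turns the Dirac equation into a Dirac-Hartree
  equation with a small source in $L_t^1H^1$. To bound the source we need just
  one bilinear estimate, which follows from the Cauchy-Schwarz inequality and an
  explicit integral in one variable. No $X^{s,b}$ spaces or dyadic
  decompositions are used.
\end{abstract}

\section{Introduction}

The subject of this paper is the Dirac-Maxwell (abbr.\ \emph{DM}) system when the
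speed of light $c$ is large. In the Coulomb gauge, and with the scaling of
\cite{BMS}, it depends on one parameter $\ve \simeq 1/c$ and reads
\begin{subequations}\label{DM}
\begin{align}
  \label{Dirac}
  i\partial_t\psi &= \ve^{-1}\alpha\cdot D\psi + \ve^{-2}\beta\psi
  - (\alpha\cdot\A)\psi - A_0\psi,
  \\
  \label{Poisson}
  \Delta A_0 &= \rho,
  \\
  \label{Maxwell}
  (\ve^2\partial_t^2-\Delta)\A &= \ve\Proj\J .
\end{align}
\end{subequations}
The spinor $\psi$ takes values in $\C^4$, the electric potential $A_0$ in $\R$ and
the magnetic potential $\A$ in $\R^3$. We write $D=-i\nabla$, and $\Proj$ is the
orthogonal projection onto divergence free fields. The densities of charge and
current are
$$
  \rho=\abs{\psi}^2,
  \qquad
  \J=\J[\psi]=\ve^{-1}\bigl\{\ip{\alpha^k\psi}{\psi}\bigr\}_{k=1,2,3},
$$
the inner product being linear in its first argument. Equation \eqref{Poisson}
means that $A_0=\Delta^{-1}\rho$ is the Newtonian potential. In terms of the Pauli
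matrices $\vec\sigma=(\sigma^1,\sigma^2,\sigma^3)$,
$$
  \beta=\begin{pmatrix} I&0\\0&-I\end{pmatrix},
  \qquad
  \alpha^k=\begin{pmatrix}0&\sigma^k\\ \sigma^k&0\end{pmatrix}.
$$
These four Hermitian matrices anticommute and have square $I$. Summing over
repeated indices, one has
\begin{equation}\label{Alpha}
  \alpha^j\alpha^k=\delta^{jk}I+i\epsilon^{jkl}S^l,
  \qquad S^l=\diag(\sigma^l,\sigma^l).
\end{equation}

Let $\En$ be the real Hilbert space $\Proj\dot H^1\times\Proj L^2$. We prescribe
\begin{equation}\label{Data}
  \psi(0)=\psi_0\in H^1,
  \qquad
  (\A,\partial_t\A)(0)=(\mathbf a_0,\mathbf a_1)\in\En,
\end{equation}
and by a solution on a time interval $I$ we mean one with
\begin{equation}\label{Class}
  \psi\in C(I;H^1),\qquad (\A,\partial_t\A)\in C(I;\En).
\end{equation}
Data and solutions depend on $\ve$. We show this by a superscript only when
passing to the limit.

Our aim is a simple proof of the two main results of Bechouche, Mauser and Selberg
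\cite[Theorems 1.1 and 1.2]{BMS}. We state them in the next two subsections, the
first in a stronger form, and then describe the method.

\subsection{Local and long time existence}

The term $(\alpha\cdot\A)\psi$ is the obstacle to solving \eqref{DM} in $H^1$: a
direct estimate would require the false $L_t^2L_x^\infty$ Strichartz inequality.
Bournaveas \cite{Bo} avoided this endpoint by taking $\A$ slightly smoother. For
the Klein-Gordon-Maxwell (\emph{KGM}) system, Klainerman and Machedon \cite{KM2}
reached it by means of null forms, and the analogous result for \emph{DM} is due to
\cite{BMS}. For fixed $\ve$ and in the Lorenz gauge, D'Ancona, Foschi and Selberg
\cite{DFS} later treated almost critical data. Here the dependence on $\ve$ is
essential.

\begin{theorem}\label{LWPThm} \textbf{(Existence and uniform bounds.)}
For each $\ve$ the problem \eqref{DM}, \eqref{Data} has a solution on an interval
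$[-T,T]$, with $T>0$ depending only on $\ve$ and on a bound for the norms of the
data. The solution is unique in the class \eqref{Class} and is a locally Lipschitz
function of the data.

Furthermore, let $0\le\Lambda<1/2$, $B\ge1$ and $\kappa=(1-2\Lambda)/100$. There
are $\ve_0,C>0$, depending only on $\Lambda$ and $B$, such that if $\ve\le\ve_0$ and
\begin{equation}\label{DataBound}
  \norm{\psi_0}_{H^1}\le B,
  \qquad
  \norm{\mathbf a_0}_{\dot H^1}+\ve\norm{\mathbf a_1}_{L^2}\le B\ve^{-\Lambda},
\end{equation}
then the solution exists for $\abs t\le\ve^{-\kappa}$, and for these $t$,
\begin{equation}\label{Bounds}
\begin{split}
  \norm{\psi(t)}_{H^1}&\le C(1+\abs t),
  \\
  \norm{\A(t)}_{\dot H^1}+\ve\norm{\partial_t\A(t)}_{L^2}
  &\le C\ve^{-\Lambda}+C(1+\abs t)^5 .
\end{split}
\end{equation}
\end{theorem}

In particular, the lower bound $c_0\log(1/\ve)$ of \cite{BMS} for the existence
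time holds as $\ve\to0$ with any constant $c_0$.

\subsection{Nonrelativistic limit}

The limit was established in \cite{BMS}, following the treatment of \emph{KGM} in
\cite{BMSKG}, and independently by Masmoudi and Nakanishi \cite{MN1}. We use the
formulation of \cite{BMS}, in which both electrons and positrons are present and
the magnetic field may be unbounded as $\ve\to0$.

\begin{theorem}\label{LimitThm} \textbf{(Convergence to Schr\"odinger-Poisson.)}
Suppose the data satisfy \eqref{DataBound} with $\Lambda<1/2$ and $B$ independent
of $\ve$, and that $\psi_0^\ve\to v_0$ in $H^1$ as $\ve\to0$. Let $v$, with upper
and lower 2-spinors $v_+$ and $v_-$, be the $H^1$ solution of
\begin{equation}\label{SP}
  \Bigl(i\partial_t\pm\frac\Delta2\Bigr)v_\pm+uv_\pm=0,
  \qquad
  \Delta u=n=\abs{v_+}^2+\abs{v_-}^2,
  \qquad v(0)=v_0 .
\end{equation}
Then, uniformly on bounded time intervals,
\begin{subequations}
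\begin{alignat}{2}
  \label{SpinorConv}
  \psi^\ve-e^{-it/\ve^2}\begin{pmatrix}v_+\\0\end{pmatrix}
  -e^{it/\ve^2}\begin{pmatrix}0\\v_-\end{pmatrix}
  &\longrightarrow0 &\qquad&\text{in } H^1,
  \\
  \label{A0Conv}
  A_0^\ve&\longrightarrow u &&\text{in } \dot H^1,
  \\
  \label{ChargeConv}
  \rho^\ve&\longrightarrow n &&\text{in } L^p,\ 1\le p\le3 .
\end{alignat}
\end{subequations}
In addition, $\J^\ve$ converges weak~$*$ in $[C_c^1(\R\times\R^3)]'$ to
\begin{equation}\label{J0}
  \J^0=\sum_\pm\pm\Bigl(\im\ip{\nabla v_\pm}{v_\pm}
  +\frac12\nabla\times\ip{\vec\sigma v_\pm}{v_\pm}\Bigr).
\end{equation}
\end{theorem}

The paper \cite{BMS} also contains convergence rates and a Pauli approximation for
smoother, well prepared data. We do not consider those here.

\subsection{Method of proof}

Let $h=\alpha\cdot D+\ve^{-1}\beta$. We take as our unknown
\begin{equation}\label{Subst}
  \phi=\psi-\frac\ve2\,h^{-1}(\alpha\cdot\A)\psi .
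\end{equation}
Because of the mass term, this substitution is invertible however large $\A$ is.
It replaces $(\alpha\cdot\A)\psi$ by a null form and by terms which are bounded in
$H^1$ at each fixed time. The null form is handled by Theorem \ref{BilinearThm}.
That theorem rests on one observation: the square of the symbol contains, as a
factor, exactly the Jacobian which arises when Plancherel's theorem is applied in
time.

Several ingredients come from earlier work. The substitution is a partial normal
form in the spirit of Shatah \cite{Sh}, and it is closely related to the
``\emph{KG} splitting'' $\psi=\psi_++\psi_-$ of \cite[Sect.~2]{BMS}. Indeed
$\phi=\Pi_+\psi_++\Pi_-\psi_-$, where $\Pi_\pm$ are the spectral projections of $h$.
The same bilinear operator appears in \cite{BMS}, where its null structure was
discovered. There $\psi_\pm$ solve equations with scalar principal part, and the
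cancellation is exhibited through an auxiliary spinor solving a wave equation. The
estimates then call for two families of Fourier restriction spaces, several
dyadic bilinear estimates, a refined Strichartz inequality, a separate null form
theorem and a commutator estimate. None of these is needed for $\phi$, which still
solves a Dirac equation and therefore keeps its polarization. Reading off null
structure from the polarization is an idea familiar from \cite{DFS,GO}.

Our function spaces, and the Cauchy-Schwarz method for bilinear estimates, are
those of Klainerman and Machedon \cite{KM1,KM2}, also used in \cite{BMSKG}. The
oscillating part of the current is integrated by parts in time in \cite{BMS}; we
do this in closed form with Gordon's identity \cite{Go}. Apart from textbook
facts, the only result we quote without proof is the linear estimate
\eqref{KGStr}.

\medskip
The plan is as follows. Sect.~\ref{Prelim} contains the algebra. The two spacetime
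estimates are stated in Sect.~\ref{Spacetime} and extended to inhomogeneous
equations in Sect.~\ref{Spaces}. The nonlinear terms are estimated in
Sect.~\ref{Main}. Theorem \ref{LWPThm} is proved in Sects.~\ref{Local} and
\ref{Long}, Theorem \ref{LimitThm} in Sect.~\ref{Limit}, and the bilinear estimate
in Sect.~\ref{BilinearProof}.

We use the following conventions.
\begin{itemize}
  \item We assume $0<\ve\le1$. (For a fixed $\ve>1$ only the constants in the local
  theory change.) We put $m=1/\ve$ and $\ell=\log(2+m)$.
  \item Constants implicit in $\lesssim$ never depend on $\ve$ or on the length of
  the time interval.
  \item $\norm\cdot_p$ is the norm of $L^p(\R^3)$, and
  $\angles\xi=(1+\abs\xi^2)^{1/2}$. Unless another interval is indicated, $L^pZ$
  means $L^p([0,T];Z)$.
  \item We argue for $t\ge0$. Negative times are treated in the same way.
\end{itemize}

\section{Preliminaries}\label{Prelim}

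The symbol $h(\xi)=\alpha\cdot\xi+m\beta$ is Hermitian, with eigenvalues
$\pm\lambda(\xi)$, where
$\lambda(\xi)=(m^2+\abs\xi^2)^{1/2}\ge\max(m,\angles\xi)$. Hence
\begin{equation}\label{hInv}
  \norm{h^{-1}f}_{H^1}\le\norm f_2,
  \qquad
  \norm{h^{-1}f}_{H^1}\le\ve^{1/2}\norm f_{H^{1/2}} .
\end{equation}
We write
\begin{gather*}
  L=i\partial_t-\ve^{-1}h,
  \qquad
  W(\A,\bpi)=\bigl(\partial_t\A-\ve^{-1}\bpi,\ \partial_t\bpi-\ve^{-1}\Delta\A\bigr),
  \\
  V=\alpha\cdot\A,
  \qquad M_\A=\frac\ve2h^{-1}V,
  \qquad u[f]=\Delta^{-1}\abs f^2,
  \qquad \Cou(f)=u[f]f .
\end{gather*}
The cubic map $\Cou$ is locally Lipschitz on $H^1$; see \eqref{CLip} below. With
$\bpi=\ve\partial_t\A$, the system \eqref{DM} becomes
\begin{equation}\label{DM2}
  L\psi+V\psi+\Cou(\psi)=0,
  \qquad
  W(\A,\bpi)=(0,\Proj\J[\psi]),
\end{equation}
and \eqref{Subst} reads $\phi=(1-M_\A)\psi$.

\begin{lemma}\label{MLemma}
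Let $\A\in\dot H^1$ be real. Then
\begin{equation}\label{MEst}
  \ve^{-1/2}\norm{M_\A f}_{H^1}+\norm{\nabla M_\A f}_3+\norm{M_\A f}_\infty
  \lesssim\ve\norm\A_{\dot H^1}\norm f_{H^1}.
\end{equation}
The operator $1-M_\A$ is invertible on $H^1$ and on $L^2$. For fixed $\ve$, the map
$\A\mapsto(1-M_\A)^{-1}\in\mathcal L(H^1)$ is bounded and Lipschitz on bounded sets.
\end{lemma}

\begin{proof}
The inequalities of H\"older and Sobolev give
$$
  \norm{Vf}_{H^{1/2}}\lesssim\norm{Vf}_2+\norm{\nabla(Vf)}_{3/2}
  \lesssim\norm\A_{\dot H^1}\norm f_{H^1}.
$$
By \eqref{hInv} and $H^{1/2}\subset L^3$, this bounds the first two terms in
\eqref{MEst}. For the third,
$$
  \norm{M_\A f}_\infty\lesssim\ve\iint
  \frac{\abs{\widehat\A(\zeta)}\,\abs{\widehat f(\eta)}}{\abs{\zeta+\eta}}
  \,d\zeta\,d\eta
  \lesssim\ve\norm\A_{\dot H^1}\norm f_{\dot H^1}.
$$
The last step is Schur's test for the symmetric kernel
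$(\abs\zeta\abs\eta\abs{\zeta+\eta})^{-1}$, which by homogeneity maps
$\abs\eta^{-3/2}$ to a finite multiple of $\abs\zeta^{-3/2}$.

Next, note that
$$
  h_\A:=h(1-M_\A)=\alpha\cdot\Bigl(D-\frac\ve2\A\Bigr)+m\beta
$$
is itself a magnetic Dirac operator. Since
$\norm{Vf}_2\lesssim\norm\A_{\dot H^1}\norm f_2^{1/2}\norm{\nabla f}_2^{1/2}$, it is
self-adjoint with domain $H^1$ by the Kato-Rellich theorem, and
$$
  \norm{hf}_2\lesssim\norm{h_\A f}_2+\norm\A_{\dot H^1}^2\norm f_2 .
$$
The two summands of $h_\A$ anticommute, so $\norm{h_\A f}_2\ge m\norm f_2$. Thus
$h_\A:H^1\to L^2$ is invertible, with inverse of norm
$\lesssim1+\norm\A_{\dot H^1}^2$. By duality $h_\A:L^2\to H^{-1}$ is invertible too.
Finally, the Lipschitz bound follows from the resolvent identity and \eqref{MEst}.
\end{proof}

For $(\A,\bpi)\in\En$ we define the operator
\begin{equation}\label{NDef}
\begin{split}
  N(\A,\bpi)&=i\alpha\cdot\bpi+Vh+hV
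  \\
  &=i\alpha\cdot\bpi+2\A\cdot D+\alpha^j\alpha^k(D_jA_k).
\end{split}
\end{equation}
The expression $N(\A,\bpi)f$ is bilinear and bounded from $\En\times H^1$ to
$L^{3/2}\subset H^{-1}$. Observe that the mass has dropped out of it.

\begin{lemma}\label{EqLemma} \textbf{(The equation for $\phi$.)}
Let $\psi\in C(I;H^1)$ and $(\A,\bpi)\in C(I;\En)$, with $\bpi=\ve\partial_t\A$, and
set $\phi=(1-M_\A)\psi$. The Dirac equation in \eqref{DM2} holds if and only if
\begin{equation}\label{PhiEq}
  L\phi+\Cou(\phi)=R,
  \qquad
  R=-\frac12h^{-1}N(\A,\bpi)\phi+G,
\end{equation}
where
\begin{equation}\label{GDef}
  G=\Cou(\phi)-\Cou(\psi)+M_\A\Cou(\psi)
  -\frac12h^{-1}\bigl\{N(\A,\bpi)M_\A\psi-\ve\abs\A^2\psi\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
Write $M(t)=M_{\A(t)}$. Since $L^2\cdot L^6\subset H^{-1}$, this is a continuous
function of $t$ in $\mathcal L(L^2)$ and a $C^1$ function in $\mathcal L(H^1,L^2)$.
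From Lemma \ref{MLemma} and
$$
  (1-M(t'))\bigl(\psi(t')-\psi(t)\bigr)
  =\phi(t')-\phi(t)+\bigl(M(t')-M(t)\bigr)\psi(t)
$$
we see that $\psi\in C^1(I;L^2)$ if and only if $\phi\in C^1(I;L^2)$. Each of the two
equations implies this regularity for its own unknown, so we may assume it for both.
Then
$$
  L(M\psi)=ML\psi+\frac12h^{-1}(i\alpha\cdot\bpi+Vh-hV)\psi
  =ML\psi+\frac12h^{-1}N\psi-V\psi .
$$
As $MV=\frac\ve2h^{-1}\abs\A^2$, it follows that
$$
  L\phi=(1-M)(L\psi+V\psi)-\frac12h^{-1}\bigl(N-\ve\abs\A^2\bigr)\psi .
$$
Substituting $N\psi=N\phi+NM\psi$, we obtain
$$
  L\phi+\Cou(\phi)-R=(1-M)\bigl(L\psi+V\psi+\Cou(\psi)\bigr),
$$
and $1-M$ is injective on $L^2$.
\end{proof}

The next identity removes the factor $\ve^{-1}$ from the current.

\begin{lemma}\label{GordonLemma} \textbf{(Gordon's identity.)}
For every $w\in C(I;H^1)\cap C^1(I;L^2)$,
\begin{equation}\label{Gordon}
  \J[w]=\bg[w]-\frac\ve2\,\partial_t\bp[w],
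\end{equation}
where the real vector fields $\bp[w]$ and $\bg[w]$ have components
$$
  p^k=\ip{i\beta\alpha^kw}{w},
  \qquad
  g^k=\re\ip{\beta\alpha^k(\alpha\cdot Dw+\ve Lw)}{w}.
$$
\end{lemma}

\begin{proof}
The matrix $i\beta\alpha^k$ is Hermitian, so
$\frac\ve2\partial_tp^k=\re\ip{\beta\alpha^k\,i\ve\partial_tw}{w}$. Now insert
$i\ve\partial_tw=\alpha\cdot Dw+\ve Lw+\ve^{-1}\beta w$ and use
$\beta\alpha^k\beta=-\alpha^k$.
\end{proof}

\section{Spacetime estimates}\label{Spacetime}

Let $U(t)=e^{-ith/\ve}$ be the free Dirac group. The following estimate is proved in
Sect.~\ref{BilinearProof}.

\begin{theorem}\label{BilinearThm}
Suppose $(\A,\bpi)\in C(\R;\En)$ solves $W(\A,\bpi)=0$, and let $\phi(t)=U(t)f$ with
$f\in H^1$. Then
$$
  \norm{N(\A,\bpi)\phi}_{L^2(\R^{1+3})}
  \lesssim(\ve\ell)^{1/2}\norm{(\A,\bpi)(0)}_\En\norm f_{H^1}.
$$
\end{theorem}

We also need the endpoint Strichartz estimate for the free Klein-Gordon equation
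in three space dimensions,
\begin{equation}\label{KGStr}
  \norm{e^{\pm it\angles D}f}_{L^2(\R;L^6)}\lesssim\norm f_{H^{5/6}}.
\end{equation}
This is a standard consequence of the theorem of Keel and Tao \cite{KT}; see
\cite[Sect.~1 and Appendix]{DF}. We use it only with $H^1$ on the right. On the
two spectral subspaces of $h$ we have $U(t)=e^{\mp it\angles{\ve D}/\ve^2}$. Hence
the scaling $(t,x)\to(t/\ve^2,x/\ve)$ gives
\begin{equation}\label{Str}
  \norm{\Gamma U(t)f}_{L^2(\R;L^6)}\lesssim\norm f_2,
  \qquad \Gamma:=\angles{\ve D}^{-1}.
\end{equation}

\section{Function spaces}\label{Spaces}

Let $X_T\subset C([0,T];\En)$ and $Y_T\subset C([0,T];H^1)$ be the spaces defined by
the norms
\begin{align*}
  \norm{(\A,\bpi)}_{X_T}&=\norm{(\A,\bpi)(0)}_\En+\norm{W(\A,\bpi)}_{L^1\En},
  \\
  \norm\phi_{Y_T}&=\norm{\phi(0)}_{H^1}+\norm{L\phi}_{L^1H^1}.
\end{align*}
Elements of $X_T$ need not satisfy $\bpi=\ve\partial_t\A$. The norm of a given
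function is continuous in $T$. Duhamel's formula,
$$
  \phi(t)=U(t)\phi(0)-i\int_0^T\mathbf 1_{s\le t}\,U(t)\bigl[U(-s)L\phi(s)\bigr]\,ds,
$$
represents $\phi$ as a superposition of free solutions cut off in time, and the
same holds in $X_T$. The free flows are isometric on $H^1$ and $\En$. Therefore
$X_T$ and $Y_T$ are Banach spaces whose norms dominate those of $L^\infty\En$ and
$L^\infty H^1$. By Minkowski's inequality, Theorem \ref{BilinearThm} and
\eqref{Str} imply
\begin{gather}
  \label{Bilinear}
  \norm{N(\A,\bpi)\phi}_{L^2L^2}
  \lesssim(\ve\ell)^{1/2}\norm{(\A,\bpi)}_{X_T}\norm\phi_{Y_T},
  \\
  \label{Str0}
  \norm{\Gamma\phi}_{L^2(I;L^6)}
  \lesssim\norm{\phi(t_0)}_2+\norm{L\phi}_{L^1(I;L^2)},
  \qquad I=[t_0,t_1].
\end{gather}
Apply \eqref{Str0} to $\nabla\phi$ and to $(\angles{\ve D}-1)\phi$. Since
$\angles{\ve\xi}-1\le\ve\abs\xi$, we get
\begin{equation}\label{Str1}
  \norm{\nabla\Gamma\phi}_{L^2L^6}+\ve^{-1}\norm{\phi-\Gamma\phi}_{L^2L^6}
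  \lesssim\norm\phi_{Y_T}.
\end{equation}

\section{Main estimates}\label{Main}

\subsection{Estimates for the Coulomb term}

We have
\begin{align}
  \label{Coul1}
  \norm{u[f]}_\infty+\norm{\nabla u[f]}_3&\lesssim\norm f_2\norm f_6,
  \\
  \label{Coul2}
  \norm{\Delta^{-1}(fg)}_\infty+\norm{\nabla\Delta^{-1}(fg)}_3
  &\lesssim\norm f_2\norm g_{H^1}.
\end{align}
The gradient bounds hold because $\nabla\Delta^{-1}$ maps $L^{3/2}$ to $L^3$.
Splitting the kernel $\abs x^{-1}$ at radius $r$ gives
$\norm{u[f]}_\infty\lesssim r\norm f_6^2+r^{-1}\norm f_2^2$, and we optimize in $r$.
The $L^\infty$ bound in \eqref{Coul2} follows from Hardy's inequality. Since
$\norm{uf}_{H^1}\lesssim(\norm u_\infty+\norm{\nabla u}_3)\norm f_{H^1}$, we deduce
\begin{align}
  \label{CBound}
  \norm{\Cou(f)}_{H^1}&\lesssim\norm f_2\norm f_6\norm f_{H^1},
  \\
  \label{CLip}
  \norm{\Cou(f)-\Cou(g)}_{H^1}
  &\lesssim\bigl(\norm f_{H^1}+\norm g_{H^1}\bigr)^2\norm{f-g}_{H^1}.
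\end{align}

The next argument is modelled on the one for Schr\"odinger-Poisson in
\cite[Sect.~1.5]{BMSKG}. By placing two factors in $L^2L^6$ we avoid Gronwall's
lemma, and this is the source of the longer existence time.

\begin{proposition}\label{HartreeProp}
Suppose $\phi\in Y_T$ solves $L\phi+\Cou(\phi)=R$, and
$$
  \norm{\phi(0)}_{H^1}+\norm R_{L^1H^1}+\ve\norm\phi_{Y_T}\le q .
$$
Then $\norm\phi_{L^\infty H^1}\le C_q(1+T)$ and $\norm\phi_{Y_T}\le C_q(1+T)^2$.
\end{proposition}

\begin{proof}
Constants may depend on $q$. The potential $u=u[\phi]$ is real and bounded, so the
energy inequality for $L+u$ gives $\norm\phi_{L^\infty L^2}\le q$. On an interval
$I\subset[0,T]$ we use \eqref{Str0} and \eqref{Coul1} for $\Gamma\phi$, and
\eqref{Str1} for $\phi-\Gamma\phi$. This yields
$$
  \norm\phi_{L^2(I;L^6)}\lesssim1+\norm{u\phi}_{L^1(I;L^2)}
  \lesssim1+\abs I^{1/2}\norm\phi_{L^2(I;L^6)}.
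$$
The last term can be absorbed when $\abs I$ is below a constant depending on $q$.
Summing over such intervals,
\begin{equation}\label{L2L6}
  \norm\phi_{L^2L^6}^2\lesssim1+T .
\end{equation}
Now $(L+u)\nabla\phi=\nabla R-(\nabla u)\phi$. The energy inequality and
\eqref{Coul1} give
$$
  \norm{\nabla\phi}_{L^\infty L^2}
  \le q+\int_0^T\norm{\nabla u}_3\norm\phi_6\,dt
  \lesssim1+\norm\phi_{L^2L^6}^2\lesssim1+T .
$$
Finally, \eqref{CBound} and \eqref{L2L6} show that
$\norm{\Cou(\phi)}_{L^1H^1}\lesssim(1+T)^2$.
\end{proof}

\subsection{Estimates for the higher order terms}

The term $G$ in \eqref{GDef} is estimated at fixed time. Put
$a=\norm{(\A,\bpi)}_\En$ and $b=\norm\psi_{H^1}+\norm\phi_{H^1}$. By \eqref{MEst} and
\eqref{CLip}, both $\Cou(\phi)-\Cou(\psi)$ and $M_\A\Cou(\psi)$ are
$O(\ve^{3/2}ab^3)$ in $H^1$. By \eqref{NDef} and \eqref{MEst},
$$
  \norm{N(\A,\bpi)M_\A\psi}_2
  \lesssim a\bigl(\norm{M_\A\psi}_\infty+\norm{\nabla M_\A\psi}_3\bigr)
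  \lesssim\ve a^2b .
$$
The term $\ve\abs\A^2\psi$ obeys the same bound, each factor being in $L^6$. Thus
\eqref{hInv} gives
\begin{equation}\label{GEst}
  \norm G_{H^1}\lesssim\ve^{3/2}ab^3+\ve a^2b .
\end{equation}
The same inequalities show that $G$ is a finite sum of bounded real-multilinear
expressions in $(\psi,\A,\bpi)\in H^1\times\En$, with values in $H^1$. In particular
it is Lipschitz on bounded sets.

\subsection{Estimates for the magnetic potential}

We do not attempt to bound $(\A,\bpi)$ itself uniformly in $X_T$. Instead we absorb
the time derivative in \eqref{Gordon} into $\bpi$.

\begin{proposition}\label{MaxwellProp}
Consider a solution of \eqref{DM2} on $[0,T]$ for which $\phi=(1-M_\A)\psi$ belongs
to $Y_T$. Set $y=\norm\phi_{Y_T}$ and
$$
  \tilde\bpi=\bpi+\frac\ve2\Proj\bp[\Gamma\phi].
$$
Then $(\A,\tilde\bpi)\in X_T$, and
\begin{equation}\label{PiDiff}
  \norm{\tilde\bpi-\bpi}_{L^\infty(L^2\cap L^3)}\lesssim\ve y^2 .
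\end{equation}
If in addition $\norm{\psi-\phi}_{L^\infty H^1}\le\ve y$, then
\begin{equation}\label{XEst}
  \norm{(\A,\tilde\bpi)}_{X_T}\lesssim\norm{(\A,\bpi)(0)}_\En+(1+T)y^2 .
\end{equation}
\end{proposition}

\begin{proof}
Let $w=\Gamma\phi$, so that $\norm w_{Y_T}\le y$. Then \eqref{PiDiff} follows from
Sobolev embedding and the boundedness of $\Proj$ on $L^2$ and $L^3$. By \eqref{DM2}
and \eqref{Gordon},
$$
  W(\A,\tilde\bpi)
  =\Bigl(-\frac12\Proj\bp[w],\ \Proj\bigl(\bg[w]+\J[\psi]-\J[w]\bigr)\Bigr).
$$
H\"older's inequality gives
\begin{align*}
  \norm{\nabla\bp[w]}_{L^1L^2}+\norm{\bg[w]}_{L^1L^2}
  &\lesssim\bigl(T^{1/2}\norm{\nabla w}_{L^2L^6}+\ve\norm{Lw}_{L^1L^6}\bigr)
  \norm w_{L^\infty L^3},
  \\
  \norm{\J[\psi]-\J[w]}_{L^1L^2}
  &\lesssim T^{1/2}\ve^{-1}\norm{\psi-w}_{L^2L^6}
  \bigl(\norm\psi_{L^\infty L^3}+\norm w_{L^\infty L^3}\bigr).
\end{align*}
By \eqref{Str1} both right hand sides are finite, and the first is
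$\lesssim(1+T)y^2$. Under the additional hypothesis, \eqref{Str1} also gives
$\ve^{-1}\norm{\psi-w}_{L^2L^6}\lesssim(1+T^{1/2})y$, so the second satisfies the same
bound.
\end{proof}

\section{Local existence and uniqueness}\label{Local}

In this section $\ve$ is fixed, and we prove the first part of Theorem
\ref{LWPThm}.

\medskip\noindent
\emph{Existence.} We regard $\psi=(1-M_\A)^{-1}\phi$ as a function of $(\phi,\A)$ and
solve
\begin{equation}\label{FixedPoint}
  L\phi=-\frac12h^{-1}N(\A,\bpi)\phi+G-\Cou(\phi),
  \qquad
  W(\A,\bpi)=(0,\Proj\J[\psi]),
\end{equation}
with $\phi(0)=(1-M_{\mathbf a_0})\psi_0$ and
$(\A,\bpi)(0)=(\mathbf a_0,\ve\mathbf a_1)$. By Lemma \ref{MLemma},
Sect.~\ref{Main} and $H^1\subset L^4$, the terms $G-\Cou(\phi)\in H^1$ and
$\J[\psi]\in L^2$ are bounded and Lipschitz functions of $(\phi,\A,\bpi)$ on bounded
subsets of $H^1\times\En$. The remaining term is bilinear, and is controlled by
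\eqref{hInv} and \eqref{Bilinear}.

Consequently, on the ball of radius $r$ in $Y_T\times X_T$, with $T\le1$, the right
hand side of \eqref{FixedPoint} has size and Lipschitz constant at most
$C(\ve,r)T^{1/2}$ in $L^1(H^1\times\En)$. Take $r$ larger than twice the norm of the
data, and then $T=T(\ve,r)$ small. The contraction principle yields a solution of
\eqref{FixedPoint} which is Lipschitz in the data. It satisfies
$\bpi=\ve\partial_t\A$, so by Lemma \ref{EqLemma} it gives a solution of \eqref{DM},
\eqref{Data}. Lemma \ref{MLemma} carries the Lipschitz dependence over to $\psi$.

\medskip\noindent
\emph{Uniqueness.} Masmoudi and Nakanishi \cite{MN2} proved uniqueness even for
$H^{1/2}$ spinors. In the class \eqref{Class} it is enough to measure differences
in a weaker norm. Let $(\psi,\A)$ and $(\psi',\A')$ be solutions on $[0,T]$ with the
same data, and let $C$ depend on $\ve$ and on their norms. Then
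$$
  (L+V+u[\psi])(\psi-\psi')=-\bigl(V-V'+u[\psi]-u[\psi']\bigr)\psi'.
$$
Since $V+u[\psi]$ is Hermitian, the energy inequality and \eqref{Coul2} give
$$
  \norm{(\psi-\psi')(t)}_2
  \le C\int_0^t\bigl(\norm{\A-\A'}_3+\norm{\psi-\psi'}_2\bigr)\,ds .
$$
For the wave equation we use the energy inequality in $\dot H^{1/2}$, together with
$\dot H^{1/2}\subset L^3$ and $L^{3/2}\subset\dot H^{-1/2}$:
$$
  \norm{(\A-\A')(t)}_3
  \le C\int_0^t\norm{\J[\psi]-\J[\psi']}_{3/2}\,ds
  \le C\int_0^t\norm{\psi-\psi'}_2\,ds .
$$
By Gronwall's lemma the two solutions coincide. In particular, our solution is the
one constructed in \cite{BMS}.

\medskip
Patching local solutions together, we obtain a maximal solution on $[0,T^*)$, with
$\phi\in Y_T$ for every $T<T^*$. If $T^*<\infty$, then $(\psi,\A,\bpi)$ is unbounded
in $H^1\times\En$.

\section{Uniform bounds and long time existence}\label{Long}

We now prove the second part of Theorem \ref{LWPThm}. Assume \eqref{DataBound}. In
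this section constants may depend on $B$ and $\Lambda$, and $\ve$ is small in terms
of them. For $T<T^*$ put
$$
  x(T)=\norm{(\A,\tilde\bpi)}_{X_T},
  \qquad
  y(T)=\norm\phi_{Y_T},
  \qquad
  K=\ve^{-6\kappa}.
$$
The functions $x$ and $y$ are continuous. By \eqref{MEst} and \eqref{PiDiff},
$y(0)\le2B$ and $x(0)\lesssim\ve^{-\Lambda}$. We claim that
\begin{equation}\label{Boot}
  x(T)\le K\ve^{-\Lambda},\qquad y(T)\le K
\end{equation}
whenever $T<T^*$ and $T\le\ve^{-\kappa}=K^{1/6}$. By continuity, it suffices to assume
\eqref{Boot} for such a $T$ and to deduce it with $K/2$ in place of $K$.

Let $a=\norm{(\A,\bpi)}_{L^\infty\En}$. Since $1/2-\Lambda=50\kappa$, we get from
\eqref{Boot} and \eqref{PiDiff} that
\begin{equation}\label{Small}
  \ve^{1/2}(a+x)\lesssim\ve^{50\kappa}K=\ve^{44\kappa}.
\end{equation}
By \eqref{MEst}, the norm of $M_\A$ on $H^1$ is therefore at most $\ve/2$, and so
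\begin{equation}\label{Close}
  \norm{(\psi-\phi)(t)}_{H^1}\le\ve\norm{\phi(t)}_{H^1}
  \qquad(0\le t\le T).
\end{equation}

To estimate the source $R$ in \eqref{PhiEq}, write
$$
  N(\A,\bpi)\phi=N(\A,\tilde\bpi)\phi+i\alpha\cdot(\bpi-\tilde\bpi)\phi .
$$
We apply \eqref{Bilinear} to the first term, \eqref{PiDiff} and
$L^3\cdot L^6\subset L^2$ to the second, and \eqref{GEst} to $G$. In view of
\eqref{Small} and $T\le K$, the result is
\begin{equation}\label{REst}
\begin{split}
  \norm R_{L^1H^1}
  &\lesssim(T\ve\ell)^{1/2}xy+T\bigl(\ve y^3+\ve^{3/2}ay^3+\ve a^2y\bigr)
  \\
  &\lesssim\ell^{1/2}\ve^{50\kappa}K^5=\ell^{1/2}\ve^{20\kappa}.
\end{split}
\end{equation}
This tends to zero with $\ve$, as does $\ve y$. Hence Proposition \ref{HartreeProp}
applies with $q=3B$. Combining it with \eqref{XEst}, which is available by
\eqref{Close}, we find
\begin{equation}\label{Final}
  \norm\phi_{L^\infty H^1}\lesssim1+T,
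  \qquad
  y\lesssim(1+T)^2,
  \qquad
  x\lesssim\ve^{-\Lambda}+(1+T)^5 .
\end{equation}
In particular $y\lesssim K^{1/3}$ and $x\lesssim K^{5/6}\ve^{-\Lambda}$. For small
$\ve$ this is the required improvement of \eqref{Boot}.

Thus \eqref{Close}--\eqref{Final} hold for all $T<T^*$ with $T\le\ve^{-\kappa}$.
Together with \eqref{PiDiff} they give \eqref{Bounds}, which in turn forces
$T^*>\ve^{-\kappa}$. Theorem \ref{LWPThm} is proved.

\section{Nonrelativistic limit}\label{Limit}

Here we prove Theorem \ref{LimitThm}. With $S(t)=e^{it\beta\Delta/2}$, the system
\eqref{SP} reads
$$
  v(t)=S(t)v_0+i\int_0^tS(t-s)\Cou(v(s))\,ds .
$$
By \eqref{CLip} it has a unique solution continuous in $H^1$, which persists as long
as its norm stays bounded. Fix $T$ within its lifespan. Once \eqref{SpinorConv} is
known on $[0,T]$, \eqref{Bounds} gives $\norm{v(T)}_{H^1}\le C(1+T)$. So $v$ is
global, as is well known \cite{Ca}, and $T$ is in fact arbitrary.

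\begin{proof}[Proof of \eqref{SpinorConv}]
Put $Z(t)=e^{-it\beta/\ve^2}$ and $z^\ve=Zv$. We must show that $\psi^\ve-z^\ve\to0$
in $L^\infty H^1$. The symbol of $U(t)$ is
$$
  \cos(t\lambda/\ve)-i\sin(t\lambda/\ve)\,h(\xi)/\lambda .
$$
For fixed $\xi$ we have $h(\xi)/\lambda\to\beta$ and
$\lambda/\ve-\ve^{-2}\to\abs\xi^2/2$. Dominated convergence therefore gives
\begin{equation}\label{Strong}
  \sup_{0\le t\le T}\norm{U(t)f-Z(t)S(t)f}_{H^1}\longrightarrow0
\end{equation}
for each $f\in H^1$. As the operators are unitary, this is uniform for $f$ in a
compact set. The functions $\Cou(z^\ve(s))=Z(s)\Cou(v(s))$ all lie in the compact set
$\{e^{i\vartheta\beta}\Cou(v(s)):\vartheta\in\R,\ 0\le s\le T\}$. Multiplying the
integral equation for $v$ by $Z(t)$ and using \eqref{Strong}, we get
$$
  z^\ve(t)=U(t)v_0+i\int_0^tU(t-s)\Cou(z^\ve(s))\,ds+o(1)
  \qquad\text{in }L^\infty H^1 .
$$
The function $\phi^\ve$ satisfies the same relation, by \eqref{PhiEq}, \eqref{Close}
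and \eqref{REst}. Both are bounded in $L^\infty H^1$, so \eqref{CLip} and Gronwall's
lemma give $\phi^\ve-z^\ve\to0$. By \eqref{Close} we may replace $\phi^\ve$ by
$\psi^\ve$.
\end{proof}

\begin{proof}[Proof of \eqref{A0Conv} and \eqref{ChargeConv}]
We have $\abs{z^\ve}^2=n$, and $H^1\subset L^{2p}$ for $1\le p\le3$. Hence
\eqref{ChargeConv} follows from \eqref{SpinorConv}. The case $p=6/5$ gives
\eqref{A0Conv}, since $L^{6/5}\subset\dot H^{-1}$.
\end{proof}

\begin{proof}[Proof of the convergence of the current]
Apply \eqref{Gordon} with $w=\psi^\ve$. Since $\bp[\psi^\ve]$ is bounded in
$L^\infty L^1$, the term $\ve\partial_t\bp[\psi^\ve]$ is $O(\ve)$ when tested against
a $C_c^1$ function. By \eqref{DM2} and \eqref{Bounds},
$\ve L\psi^\ve=O(\ve^{1-\Lambda})$ in $L^\infty L^2$. The matrices
$\beta\alpha^k\alpha^j$ commute with $\beta$, hence with $Z(t)$. Therefore
\eqref{SpinorConv} and \eqref{Alpha} show that, in $L^\infty L^1$,
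$$
  g^k[\psi^\ve]\longrightarrow\re\ip{\beta\alpha^k\alpha^jD_jv}{v}
  =\im\ip{\beta\partial_kv}{v}+\frac12\epsilon^{kjl}\partial_j\ip{\beta S^lv}{v}.
$$
This is the $k$-th component of \eqref{J0}.
\end{proof}

\section{Proof of the bilinear estimate}\label{BilinearProof}

It remains to prove Theorem \ref{BilinearThm}. We use the time variable $s=t/\ve$,
which accounts for the factor $\ve^{1/2}$. Split $\A$ into its two half waves, and
$\phi$ according to the sign of $h$. We may then assume that
$$
  \widehat\A(s,\zeta)=e^{-i\sigma s\abs\zeta}a(\zeta),
  \qquad \bpi=\partial_s\A,
  \qquad
  \widehat\phi(s,\eta)=e^{-i\sigma's\lambda(\eta)}z(\eta),
$$
where $\sigma,\sigma'$ now denote signs, and
\begin{equation}\label{Polar}
  \zeta\cdot a(\zeta)=0,
  \qquad
  h(\eta)z(\eta)=\sigma'\lambda(\eta)z(\eta).
\end{equation}
By truncation we may also take $a$ and $z$ bounded with compact support. We have to
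show that
\begin{equation}\label{Goal}
  \norm{N\phi}_{L^2_{s,x}}^2\lesssim\ell\iint F^2\,d\zeta\,d\eta,
  \qquad
  F=\abs\zeta\,\abs{a(\zeta)}\,\angles\eta\,\abs{z(\eta)} .
\end{equation}

Fix the output frequency $\xi$. Write $\zeta=r\omega$ with $r>0$ and $\omega\in S^2$,
and set
$$
  \eta=\xi-r\omega,
  \qquad
  \lambda=\lambda(\eta),
  \qquad
  \Phi=\sigma r+\sigma'\lambda,
  \qquad
  \theta=1-\sigma\sigma'\,\frac{\omega\cdot\eta}\lambda .
$$
Then $0<\theta<2$, and
\begin{equation}\label{Jacobian}
  \partial_r\Phi=\sigma\theta .
\end{equation}

\medskip\noindent
\emph{Step 1: the symbol.} By \eqref{Polar}, the matrices $\alpha\cdot\zeta$ and
$\alpha\cdot a$ anticommute. So \eqref{NDef} shows that the spatial Fourier transform
of $N\phi$ at $\xi$ is a constant times $\int e^{-is\Phi}Q\,d\zeta$, where
$$
  Q=2(a\cdot\eta)z+\sigma r(\alpha\cdot a)(1-\sigma\alpha\cdot\omega)z .
$$
(The same expression occurs in Volkov's solution of the Dirac equation in a plane
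wave \cite{Vo}.) The anticommutator of $\alpha\cdot\omega$ and $h(\eta)$ is
$2\omega\cdot\eta$. Hence \eqref{Polar} gives
$\sigma'\lambda\ip{(\alpha\cdot\omega)z}{z}=(\omega\cdot\eta)\abs z^2$, that is,
$$
  \abs{(1-\sigma\alpha\cdot\omega)z}^2=2\theta\abs z^2 .
$$
Since $a\cdot\omega=0$ and $\abs\eta-\abs{\omega\cdot\eta}\le\theta\abs\eta$, we also
have
$$
  \abs{a\cdot\eta}^2\le\abs a^2\bigl(\abs\eta^2-(\omega\cdot\eta)^2\bigr)
  \le2\theta\abs a^2\abs\eta^2 .
$$
Altogether,
\begin{equation}\label{Symbol}
  \abs Q\lesssim\theta^{1/2}\,\frac{r+\abs\eta}{r\angles\eta}\,F .
\end{equation}

\medskip\noindent
\emph{Step 2: Cauchy-Schwarz.} By \eqref{Jacobian} we can use $\tau=\Phi$ as a
variable in place of $r$. Let $\Omega=\Omega(\tau,\xi)$ be the set of $\omega\in S^2$
for which $\Phi=\tau$ has a solution $r=r(\omega)>0$, necessarily unique. Then
$$
  \int e^{-is\Phi}Q\,d\zeta
  =\int e^{-is\tau}\int_\Omega Q\,\frac{r^2}\theta\,d\omega\,d\tau .
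$$
By \eqref{Symbol} and the Cauchy-Schwarz inequality,
$$
  \Bigl\lvert\int_\Omega Q\,\frac{r^2}\theta\,d\omega\Bigr\rvert^2
  \lesssim I(\tau,\xi)\int_\Omega F^2\,\frac{r^2}\theta\,d\omega,
  \qquad
  I(\tau,\xi)=\int_\Omega\frac{(r+\abs\eta)^2}{\angles\eta^2}\,d\omega .
$$
Note that $\theta$ does not appear in $I$. Integrate in $\tau$ and $\xi$, use
Plancherel's theorem on the left, and undo the change of variable on the right.
This reduces \eqref{Goal} to the bound $I(\tau,\xi)\lesssim\ell$.

\medskip\noindent
\emph{Step 3: the integral.} The part of $\Omega$ where $r\le2\abs\eta$ contributes at
most $36\pi$. On the remaining part $\Omega'$ we have $r\le\abs\xi+\abs\eta<\abs\xi+r/2$,
so $r<2\abs\xi$. Put $y=\omega\cdot\xi$. Squaring the equation
$\sigma'\lambda=\tau-\sigma r$ gives
\begin{equation}\label{Conic}
  r(\sigma\tau-y)=k,
  \qquad
  k:=\frac12\bigl(\tau^2-\abs\xi^2-m^2\bigr).
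\end{equation}
On the other hand,
$\sigma\tau-y=\sigma\sigma'\lambda-\omega\cdot\eta=\sigma\sigma'\lambda\theta$. Thus
$\abs k=r\lambda\theta$, and on $\Omega'$ the constant $\mu=\abs k/\abs\xi$ satisfies
$$
  0<\mu\le4\lambda .
$$
By \eqref{Conic} and $\sigma'\lambda=\tau-\sigma r$, each of $y$, $r$, $\lambda$
determines the other two, and $\abs{dy}=\abs k\,r^{-2}\abs{d\lambda}$. After
integrating out the angle around $\xi$, the measure $d\omega$ becomes
$2\pi\abs\xi^{-1}\abs{dy}=2\pi\mu r^{-2}\abs{d\lambda}$. Since $r+\abs\eta\le2r$ on
$\Omega'$ and $\angles\eta^2=1+\lambda^2-m^2$, the contribution of $\Omega'$ is at
most $8\pi$ times
\begin{align*}
  \int_{\max(m,\mu/4)}^\infty\frac{\mu\,d\lambda}{1+\lambda^2-m^2}
  &\le\int_m^{2m}\frac{4\lambda\,d\lambda}{1+\lambda^2-m^2}
  +\int_{\mu/4}^\infty\frac{4\mu\,d\lambda}{3\lambda^2}
  \\
  &=2\log(1+3m^2)+\frac{16}3 .
\end{align*}
Here we used $\mu\le4\lambda$ for $\lambda\le2m$, and $\lambda^2-m^2\ge3\lambda^2/4$
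for $\lambda\ge2m$. Hence $I\lesssim\ell$, and Theorem \ref{BilinearThm} is proved.
\qed

\end{document}
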